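\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\DtN}{\operatorname{DtN}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rfi}{\mathfrak{n}}
\newcommand{\gmax}{\gamma_{\max}}
\newcommand{\eremk}{\hbox{}\hfill\rule{0.8ex}{0.8ex}}

\title{\bf A short proof of length-explicit stability for Helmholtz problems in leaky circular waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A circularly bent slab with an absorbing outer wall and a transparent outlet is a common model of a coiled optical fiber.
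Demkowicz, Halla and Melenk bounded the stability constant of the associated Helmholtz problem in terms of the angular length.
They showed that the modes form Riesz bases of $L^2$ and $H^1$ and then solved the equations along each Jordan chain.
We give a short, self-contained proof in which the modes only have to span a dense subspace.
It rests on the fact that the transversal operator is dissipative, so that outgoing waves cannot grow in $L^2$.
The resulting constant is explicit, and the $J$-th power of the length, where $J$ is the length of the longest Jordan chain, is replaced by the first power.
Waveguides with a heterogeneous inlet section are covered as well.
\end{abstract}

\section{Introduction}

Optical fibers are very many wavelengths long, so the analysis of their discretizations requires stability estimates that are explicit in the length $L$.
For straight waveguides with lossless walls, a stability constant of order $L$ was obtained in \cite{MDH} by expanding in an orthogonal basis of modes.
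An impedance condition on the wall makes the transversal operator $T$ nonselfadjoint, and orthogonality is lost.
The straight waveguide with such a wall was treated in \cite{DGH}, starting from an explicit equation for the wavenumbers.
In the related study of energy decay in time, Royer used a Riesz basis of modes in \cite{Royer15} and worked without one in \cite{Royer18}.

The circular waveguide with a radially varying index is the subject of the article \cite{DHM} by Demkowicz, Halla and Melenk.
Their main result, \cite[Thm.~5.6]{DHM}, bounds the stability constant by $C(2+\min\{C_\beta,C_\beta'L\})^J$.
Here $J$ is the length of the longest Jordan chain of $T$, and $C_\beta$ is large when some mode is weakly damped.
Their proof, the only one we know of, extends the perturbation theory of Mityagin and Siegl \cite{MS} to show that the root vectors form Riesz bases of $L^2$ and $H^1$.
It then decouples the problem by means of biorthogonal Jordan chains and applies one-dimensional inf-sup estimates recursively along each chain.

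The proof below uses none of these steps, because it never separates one mode from another.
By density, it suffices to consider loads with values in a finite sum of root spaces.
There $T$ is a matrix with $\Im T\ge0$, and the solution is a convolution with $\frac12T^{-1/2}e^{-|\theta|T^{1/2}}$.
The sign of $\Im T$ alone bounds this kernel and its Fourier transform, independently of the dimension and of the Jordan structure.
This yields the theorem of \cite{DHM} with an explicit constant and with exponent $1$ in place of $J$.
The individual tools are classical and are credited where they appear; the contribution of this article is their combination.

Section~\ref{sec:problem} states the problem.
Section~\ref{sec:modal} proves the density of the root vectors and three matrix inequalities.
Section~\ref{sec:stability} contains the main result, Theorem~\ref{thm:main}, and recovers the formulation of \cite{DHM} in Corollary~\ref{cor:DHM}.
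Section~\ref{sec:het} adds a heterogeneous inlet section, see Theorem~\ref{thm:het}.

\emph{Notation:}
On the cross-section $I$, we write $(\cdot,\cdot)$ for the $L^2(I)$ inner product and for the duality pairings that extend it, $\|\cdot\|$ for the $L^2(I)$ norm and induced operator norms, and $\|\cdot\|_{1/2}$ for the $H^{1/2}(I)$ norm.
On other sets, $L^2$ products and norms carry a subscript.
For a function $u(x,\theta)$ we put $u(\theta):=u(\cdot,\theta)$, $u':=\partial_xu$ and $\dot u:=\partial_\theta u$.

\section{Setting of the problem}\label{sec:problem}

Fix radii $0<r_1<r_2$, a frequency $\omega>0$, an impedance $\varsigma>0$ and a real index $\rfi\in L^\infty(r_1,r_2)$.
In polar coordinates the waveguide is $(r_1,r_2)\times(0,L)$, where the angular length $L=\theta_{\max}$ may exceed $2\pi$.
The variational problem of \cite[Sec.~2]{DHM} asks for an $H^1$ function $u$, vanishing at $\theta=0$, such that
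\begin{multline}\label{eq:polar}
\int_0^L\!\!\int_{r_1}^{r_2}\big(r\,\partial_ru\,\partial_r\bar v+r^{-1}\partial_\theta u\,\partial_\theta\bar v-\omega^2r\rfi\, u\bar v\big)\,dr\,d\theta
+i\omega\varsigma r_2\int_0^L(u\bar v)|_{r=r_2}\,d\theta\\
-\int_{r_1}^{r_2}(\DtN u\;\bar v)|_{\theta=L}\,dr=\langle rf,v\rangle
\end{multline}
for all $v$ in the same space.
The load $f$ belongs to the dual space.
The Dirichlet-to-Neumann operator $\DtN$ is recalled in Section~\ref{sec:sqrt}.
The opposite sign of the impedance term reduces to this one by complex conjugation.

As in \cite{HH,DHM}, we straighten the guide by $x=\ln(r/r_1)$. Set
\[
d:=\ln(r_2/r_1),\quad I:=(0,d),\quad \Omega:=I\times(0,L),\quad
q:=\omega^2r^2\rfi,\quad \eta:=\omega\varsigma r_2,\quad S:=-r\DtN,
\]
and, for $u,v\in H^1(\Omega)$,
\begin{align*}
b(u,v)&:=(\nabla u,\nabla v)_\Omega-(qu,v)_\Omega+i\eta(u,v)_{\{d\}\times(0,L)},\\
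a(u,v)&:=b(u,v)+(Su(L),v(L)).
\end{align*}
With $V:=\{v\in H^1(\Omega)\colon v(0)=0\}$ and $F(v):=\langle rf,v\rangle$, problem \eqref{eq:polar} becomes
\begin{equation}\label{eq:problem}
u\in V,\qquad a(u,v)=F(v)\quad\forall v\in V.
\end{equation}
We fix $k>0$ with $|q|\le k^2$ and use the norm $\|v\|_{1,k}^2:=\|\nabla v\|_\Omega^2+k^2\|v\|_\Omega^2$ and its dual norm $\|\cdot\|_*$.
Then $\|u\|_{1,k}$ and $\|F\|_*$ are equivalent to the $H^1$ norm of $u$ and the dual norm of $f$ in the variables $(r,\theta)$, with constants depending only on $r_1,r_2,k$.
The form $b$ is continuous, with a constant depending only on $k,d,\eta$, and
\begin{equation}\label{eq:garding}
\Re b(v,v)\ge\|v\|_{1,k}^2-2k^2\|v\|_\Omega^2\qquad\forall v\in H^1(\Omega).
\end{equation}
Our aim is an estimate $\|u\|_{1,k}\le K\|F\|_*$ that shows how $K$ depends on $L$ and on the damping of the modes.

\section{Modal analysis}\label{sec:modal}

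\subsection{Density of the root vectors}

The transversal operator in $L^2(I)$ is
\[
T\phi:=-\phi''-q\phi,\qquad
\operatorname{D}(T):=\{\phi\in H^2(I)\colon\phi'(0)=0,\ B\phi:=\phi'(d)+i\eta\phi(d)=0\}.
\]
Integration by parts gives $(T\phi,\bar\psi)=(T\psi,\bar\phi)$ and
\begin{equation}\label{eq:form}
(T\phi,\phi)=\|\phi'\|^2-(q\phi,\phi)+i\eta|\phi(d)|^2.
\end{equation}
In particular $T$ is dissipative: $\Im(T\phi,\phi)\ge0$.
The root space of an eigenvalue $\lambda$ is $\bigcup_j\ker(T-\lambda)^j$.
We write $\cD$ for the linear span of all root spaces and $\lambda_n$ for the eigenvalues, repeated according to algebraic multiplicity.

The next lemma is proved by the classical characteristic function method of Sturm--Liouville theory, cf.\ \cite[Chap.~1]{FY}, \cite[Chap.~1]{Marchenko}.
Real eigenvalues are excluded by the same argument as in \cite[Lem.~3.1]{DHM}.

\begin{lemma}\label{lem:SL}
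The operator $T$ has the following properties.
\begin{enumerate}[nosep,label=(\roman*)]
\item All root spaces have finite dimension, all but finitely many have dimension one, and $|\lambda_n|$ grows like $n^2$.
\item $\Im\lambda_n>0$ and $\Re\lambda_n\ge-k^2$ for all $n$, and $\Re\lambda_n<0$ for only finitely many $n$.
\item $\cD$ is dense in $H^{1/2}(I)$, hence also in $L^2(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y=y(\cdot,\lambda)$ solve $-y''-qy=\lambda y$ with $y(0)=1$, $y'(0)=0$.
It is an entire function of $\lambda$ with values in $H^2(I)$, and the eigenvalues are the zeros of $\Delta(\lambda):=By(\cdot,\lambda)$.
For $\lambda=s^2$, $|s|\ge1$, the equation
\[
y(x)=\cos sx-\frac1s\int_0^x\sin\big(s(x-t)\big)\,q(t)y(t)\,dt
\]
and Gronwall's lemma give $y=O(e^{|\Im s|x})$ and then $y'=-s\sin sx+O(e^{|\Im s|x})$.
Since $\|y\|_{1/2}^2\le C\|y\|\,\|y\|_{H^1(I)}$, it follows that
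\begin{equation}\label{eq:asym}
\Delta(\lambda)=-s\sin sd+O(e^{|\Im s|d}),\qquad \|y\|_{1/2}=O(|s|^{1/2}e^{|\Im s|d}).
\end{equation}
On the circles $\mathcal C_N:=\{|\lambda|=(N+\frac12)^2\pi^2/d^2\}$, the number $sd$ has distance at least $\pi/2$ from $\pi\mathbb Z$.
Hence $|\sin sd|\ge ce^{|\Im s|d}$ there, with $c>0$ independent of $N$.

\emph{Proof of (i):}
As a function of $\lambda$, $s\sin sd$ has the simple zeros $(j\pi/d)^2$, $j\ge0$.
By Rouch\'e's theorem, $\Delta$ has exactly $N+1$ zeros inside $\mathcal C_N$ for all large $N$.
It remains to see that a zero $\lambda$ of order $m$ has a root space of dimension $m$.
The functions $y_j:=\partial_\lambda^jy/j!$, with $y_{-1}:=0$, satisfy
\[
-y_j''-(q+\lambda)y_j=y_{j-1},\qquad y_j'(0)=0,\qquad By_j=\Delta^{(j)}(\lambda)/j!.
\]
Thus $y_0,\dots,y_{m-1}$ is a Jordan chain.
If $\phi\in\operatorname{D}(T)$ and $(T-\lambda)\phi=\sum_{j<m}c_jy_j$, then $\phi=\phi(0)y_0+\sum_{j<m}c_jy_{j+1}$ by uniqueness for the initial value problem, and $B\phi=0$ forces $c_{m-1}=0$.
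By induction, the chain spans the root space.

\emph{Proof of (ii):}
Insert a normalized eigenfunction $\phi$ in \eqref{eq:form}.
This gives $\Re\lambda\ge-k^2$ and $\Im\lambda=\eta|\phi(d)|^2$.
The last number is positive, since $\phi(d)=0$ would imply $\phi'(d)=0$ and so $\phi=0$.
If $\Re\lambda<0$, then $\|\phi'\|\le k$, and \eqref{eq:form} confines $\lambda$ to a fixed bounded set.

\emph{Proof of (iii):}
Let $\ell$ be a bounded linear functional on $H^{1/2}(I)$ that vanishes on $\cD$, hence on all the above chains.
Then $\ell(y(\cdot,\lambda))/\Delta(\lambda)$ is entire.
By \eqref{eq:asym} it is $O(N^{-1/2})$ on $\mathcal C_N$, so it vanishes by the maximum principle.
Thus $\ell$ annihilates every $y(\cdot,\lambda)$, and in particular all eigenfunctions of the selfadjoint Neumann problem ($\eta=0$).
These span a dense subspace of $H^1(I)$, so $\ell=0$.
\end{proof}

Let $\kappa_n:=\sqrt{\lambda_n}$ be the principal root, so that $\Re\kappa_n>0$ and $\Im\kappa_n>0$.
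The wavenumbers of \cite{DHM} are $\beta_n=i\kappa_n$.
Our estimates involve the quantities
\begin{equation}\label{eq:constants}
\Sigma:=\sum_n\frac1{|\lambda_n|},\qquad
\gamma_n:=1+\frac{L\Im\kappa_n}{1+L\Re\kappa_n},\qquad
\gamma:=\sup_n\gamma_n.
\end{equation}
The sum is finite by Lemma~\ref{lem:SL}, and $\gamma_n$ is the number $\gamma_{-i\beta_nL}$ of \cite{DHM}.
Let $C_\beta$ and $C_\beta'$ be the maxima of $\Im\kappa_n/\Re\kappa_n$ and of $|\kappa_n|$ over the finitely many $n$ with $\Re\lambda_n<0$ (zero if there are none).
They do not exceed the constants of the same names in \cite[Lem.~3.5]{DHM}.
All other $n$ satisfy $\Im\kappa_n\le\Re\kappa_n$ and hence $\gamma_n\le2$.
Moreover, $\Re\lambda_n\ge-k^2$ gives $\Im\kappa_n\le k+\Re\kappa_n$ for every $n$. Therefore
\begin{equation}\label{eq:gamma}
1\le\gamma\le2+\min\{C_\beta,\;C_\beta'L,\;kL\}.
\end{equation}

\subsection{The square root of the transversal operator}\label{sec:sqrt}

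From now on, $Y\subset\cD$ denotes a sum of finitely many root spaces, with the inner product of $L^2(I)$.
The matrix $T|_Y$ has a principal square root, which is a polynomial in $T|_Y$ and has its eigenvalues among the $\kappa_n$.
On the root space of $\lambda_n$ it is the finite sum
\begin{equation}\label{eq:binomial}
T^{1/2}=\kappa_n\sum_{j\ge0}\binom{1/2}{j}\lambda_n^{-j}(T-\lambda_n)^j,
\end{equation}
so it does not depend on the choice of $Y$.

In \cite[Sec.~5.2]{DHM}, the transparent condition is defined on each root space by $r\DtN g=\dot w(0)$, where $w$ is the outgoing, that is, decaying, solution of $\ddot w=Tw$ with $w(0)=g$.
This solution is $w(\theta)=e^{-\theta T^{1/2}}g$. Hence
\[
S=T^{1/2}\quad\text{on }\cD,
\]
and \eqref{eq:binomial} is the Jordan chain formula given there.
Beyond $\cD$, the operator is defined by continuous extension, which we justify in Lemma~\ref{lem:DtN}.

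In the following lemma, (i) is a matrix case of Kato's results on fractional powers \cite{Kato}.
The proof of (ii) uses the triangular form that underlies Liv\v sic's model (see \cite[Sec.~7]{DK}), and (iii) is an inequality of Landau--Kallman--Rota type \cite{KR}.

\begin{lemma}\label{lem:matrix}
On every $Y$ the following estimates hold.
\begin{enumerate}[nosep,label=(\roman*)]
\item $\Re(Sg,g)\ge0$ for $g\in Y$, and $\|e^{-\theta S}\|\le1$ for $\theta\ge0$.
\item $\|(T+\xi^2)^{-1}\|\le\sqrt2\,\sum_n|\lambda_n+\xi^2|^{-1}$ for $\xi\in\R$.
\item $\|S^{-1}\|\le4\Sigma^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Proof of (i):}
Since $\Im\kappa_n>0$, the function $z(\tau):=e^{i\tau S}g$ tends to zero as $\tau\to+\infty$. Also
\[
\frac{d}{d\tau}\Re(Sz,z)=\Re\big[i(Tz,z)-i\|Sz\|^2\big]=-\Im(Tz,z)\le0.
\]
So $\Re(Sz,z)$ decreases to zero, and its initial value $\Re(Sg,g)$ is nonnegative.
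For $w=e^{-\theta S}g$ we then have $\frac d{d\theta}\|w\|^2=-2\Re(Sw,w)\le0$.

\emph{Proof of (ii):}
By Schur's theorem, $R:=(T+\xi^2)^{-1}$ is upper triangular in some orthonormal basis of $Y$, with its eigenvalues on the diagonal.
The matrix $P:=i(R-R^*)$ is positive semidefinite, because $(Pg,g)=2\Im(TRg,Rg)$.
For $m<n$ this gives $|R_{mn}|^2=|P_{mn}|^2\le P_{mm}P_{nn}\le4|R_{mm}||R_{nn}|$. Hence
\[
\|R\|^2\le\sum_{m\le n}|R_{mn}|^2\le2\Big(\sum_n|R_{nn}|\Big)^2.
\]

\emph{Proof of (iii):}
Let $t:=(\sqrt2\,\Sigma)^{-1/2}$, so that $t^2\|g\|\le\|Tg\|$ by (ii).
By (i), $t\|h\|\le\|(S+t)h\|$ for all $h\in Y$. Taking $h=(S-t)g$, we obtain
\[
t\|Sg\|\le t\|h\|+t^2\|g\|\le\|(T-t^2)g\|+t^2\|g\|\le3\|Tg\|.
\]
Thus $\|S^{-1}\|=\|ST^{-1}\|\le3/t\le4\Sigma^{1/2}$.
\end{proof}

\section{Stability analysis}\label{sec:stability}

\subsection{The $\DtN$ operator}

For $w\in H^2(0,L;Y)$ and $v\in H^1(\Omega)$, integration by parts gives
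\begin{equation}\label{eq:green}
a(w,v)=(Tw-\ddot w,v)_\Omega+(\dot w(L)+Sw(L),v(L))-(\dot w(0),v(0)).
\end{equation}
For $g\in\cD$, let $(Eg)(\theta):=e^{-\theta S}g$ be the outgoing wave with trace $g$.

\begin{lemma}\label{lem:DtN}
Let $L\ge c_0>0$.
The maps $S$ and $E$ extend uniquely to bounded operators from $H^{1/2}(I)$ into $(H^{1/2}(I))'$ and $H^1(\Omega)$, respectively.
For $g\in H^{1/2}(I)$ and $u,v\in H^1(\Omega)$,
\begin{gather}
\Re(Sg,g)\ge0,\qquad a(u,\bar v)=a(v,\bar u),\label{eq:sign}\\
(Eg)(0)=g,\qquad a(Eg,v)=(Sg,v(0)),\label{eq:E}\\
\|Eg\|_{1,k}^2\le2k^2\|Eg\|_\Omega^2+C\|Eg\|_{1,k}\|g\|_{1/2},\label{eq:energy}
\end{gather}
where $C$ depends only on $k,d,\eta,c_0$.
\end{lemma}

\begin{proof}
Let $g\in\cD$ and $w:=Eg$. Then \eqref{eq:E} follows from \eqref{eq:green}.
Each $h\in H^{1/2}(I)$ has a lifting $v_h$ with $v_h(0)=h$, $v_h(\theta)=0$ for $\theta\ge c_0$, and $\|v_h\|_{1,k}\le C\|h\|_{1/2}$. Hence
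\[
|(Sg,h)|=|b(w,v_h)|\le C\|w\|_{1,k}\|h\|_{1/2}.
\]
By Lemma~\ref{lem:matrix}(i), $\Re b(w,w)\le\Re a(w,w)=\Re(Sg,g)$.
Together with \eqref{eq:garding} and the last display, this proves \eqref{eq:energy}.
Lemma~\ref{lem:matrix}(i) also gives $\|w\|_\Omega^2\le L\|g\|^2$.
So \eqref{eq:energy} shows that $E$ is bounded, and the display shows that $S$ is bounded.
Finally, $(Sg,\bar h)=(Sh,\bar g)$ on each $Y$, since $S$ is a polynomial in $T$ there.
All assertions now follow by Lemma~\ref{lem:SL}(iii).
\end{proof}

\subsection{The stability estimate}

\begin{theorem}\label{thm:main}
For every $L>0$ and $F\in V'$, problem \eqref{eq:problem} has a unique solution $u$.
With $\Sigma$ and $\gamma$ from \eqref{eq:constants}, it satisfies
\[
\|u\|_{1,k}\le K\|F\|_*,\qquad K:=3+32k^2\Sigma\gamma.
\]
\end{theorem}

\begin{proof}
\emph{Step 1 (a solution formula):}
Let $F=(p,\cdot)_\Omega$ with $p\in L^2(0,L;Y)$.
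Extend $p$ to an odd function on $\R$ that vanishes for $|\theta|>L$, and define
\[
u:=G*p,\qquad G(\theta):=\tfrac12S^{-1}e^{-|\theta|S}\quad\text{on }Y.
\]
The kernel decays exponentially, and its Fourier transform is
\[
\widehat G(\xi)=\tfrac12S^{-1}\big[(S+i\xi)^{-1}+(S-i\xi)^{-1}\big]=(T+\xi^2)^{-1}.
\]
Hence $u\in H^2(\R;Y)$ and $Tu-\ddot u=p$.
Moreover $u$ is odd, so $u(0)=0$, and $\dot u=-Su$ for $\theta\ge L$.
By \eqref{eq:green}, the restriction of $u$ to $\Omega$ solves \eqref{eq:problem}.

\emph{Step 2 (the $L^2$ estimate):}
We claim that $\|u\|_\Omega\le M\|p\|_\Omega$ with $M:=8\Sigma\gamma$.

Suppose first that $L\le2\gamma\Sigma^{1/2}$.
Lemma~\ref{lem:matrix}(i),(iii) gives $\|G(\theta)\|\le2\Sigma^{1/2}$, so
\[
\|u(\theta)\|\le2\Sigma^{1/2}\int_{-L}^L\|p(\sigma)\|\,d\sigma\le4\Sigma^{1/2}L^{1/2}\|p\|_\Omega.
\]
Therefore $\|u\|_\Omega\le4\Sigma^{1/2}L\|p\|_\Omega\le M\|p\|_\Omega$.

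Otherwise $\gamma/L<\frac12\Sigma^{-1/2}\le\frac12|\kappa_n|$ for all $n$.
The definition of $\gamma_n$ gives
\[
|\kappa_n|\le L^{-1}+\Re\kappa_n+\Im\kappa_n=\gamma_n(L^{-1}+\Re\kappa_n)\le\tfrac12|\kappa_n|+\gamma\Re\kappa_n,
\]
that is, $\Re\kappa_n\ge|\kappa_n|/(2\gamma)$.
For real $\xi$, both numbers $|\kappa_n\pm i\xi|$ are at least $\Re\kappa_n$, and one of them is at least $|\kappa_n|$.
Their product $|\lambda_n+\xi^2|$ is thus at least $|\lambda_n|/(2\gamma)$.
Lemma~\ref{lem:matrix}(ii) yields $\|\widehat G(\xi)\|\le2\sqrt2\,\Sigma\gamma\le M$.
As $u$ and $p$ are both odd, the claim follows from Plancherel's theorem.

\emph{Step 3 (general loads):}
We conclude by the standard shift to a coercive form, cf.\ \cite[Lem.~3.4]{CWM}.
By \eqref{eq:garding} and \eqref{eq:sign}, the form $a^+:=a+2k^2(\cdot,\cdot)_\Omega$ satisfies $\Re a^+(v,v)\ge\|v\|_{1,k}^2$.
The solution of Step~1 obeys $a^+(u,u)=(p+2k^2u,u)_\Omega$, whence
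\begin{equation}\label{eq:L2H1}
\|u\|_{1,k}\le k^{-1}(1+2k^2M)\|p\|_\Omega.
\end{equation}
The loads of Step~1 form a dense subspace of $L^2(\Omega)$ by Lemma~\ref{lem:SL}(iii), and $u$ depends linearly on $p$.
So every $p\in L^2(\Omega)$ admits a solution satisfying \eqref{eq:L2H1}.

Given $F\in V'$, the Lax--Milgram lemma provides $u_1\in V$ with $a^+(u_1,\cdot)=F$ and $\|u_1\|_{1,k}\le\|F\|_*$.
Let $u_2$ be the solution just obtained for $p=2k^2u_1$, where $\|p\|_\Omega\le2k\|F\|_*$.
Then $u_1+u_2$ solves \eqref{eq:problem}, and its norm is at most $(3+4k^2M)\|F\|_*=K\|F\|_*$.

For uniqueness, let $u\in V$ satisfy $a(u,\cdot)=0$, and choose $z\in V$ with $a(z,\cdot)=(\bar u,\cdot)_\Omega$.
Then $\|u\|_\Omega^2=a(z,\bar u)=a(u,\bar z)=0$.
\end{proof}

We now recover \cite[Thm.~5.6]{DHM}, and with it the semisimple case \cite[Thm.~4.1]{DHM}.

\begin{corollary}\label{cor:DHM}
Let $J_n$ be the length of the Jordan chain of $\lambda_n$, and $J:=\max_nJ_n$.
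For any fixed $\widehat C>0$ put
$\gmax:=\sup_n\widehat C\gamma_n(1+\widehat C\gamma_n/|\beta_n|)^{J_n-1}$.
There is a constant $C$, independent of $L>0$ and $f$, such that the solution of \eqref{eq:polar} satisfies
\[
\|u\|_{H^1}\le C\gmax\|f\|_{V'},\qquad
\gmax\le C\big(2+\min\{C_\beta,C_\beta'L\}\big)^J.
\]
Whatever the value of $J$, it also satisfies
$\|u\|_{H^1}\le C(2+\min\{C_\beta,C_\beta'L\})\|f\|_{V'}$.
\end{corollary}

\begin{proof}
The number $J$ is finite by Lemma~\ref{lem:SL}(i).
From $\gamma\ge1$ and $|\beta_n|^{-1}\le\Sigma^{1/2}$ we get
\[
K\le(3+32k^2\Sigma)\gamma,\qquad
\widehat C\gamma\le\gmax\le\widehat C(1+\widehat C\Sigma^{1/2})^{J-1}\gamma^J.
\]
Now apply Theorem~\ref{thm:main} and \eqref{eq:gamma}.
\end{proof}

\begin{remark}[on the constant]
The point of the estimate in \cite{DHM} is to remain informative when $C_\beta$ is very large.
We have not absorbed $C_\beta$ into the prefactor, since $\Sigma$ depends only on the moduli of the eigenvalues.
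For example, let $\varsigma\to0$, and suppose that the lossless guide has a negative eigenvalue but not the eigenvalue zero.
Then $C_\beta\to\infty$, while $\Sigma$ stays bounded, because $\Delta$ is continuous in $\eta$ and \eqref{eq:asym} is uniform for bounded $\eta$.
The linear bound $K\le3+32k^2\Sigma(2+kL)$ is therefore uniform in this limit.
\eremk
\end{remark}

\section{Stability analysis with a heterogeneous inlet section}\label{sec:het}

Following \cite[Sec.~6]{DHM}, we attach a section $\Omega_0:=I\times(\theta_0,0)$, $\theta_0<0$, in which $\rfi$ and $\varsigma$ are bounded and may depend on $\theta$.
Let $b_0$ be the analogue of $b$ on $\Omega_0$.
Let $V_0$ and $\widetilde V$ consist of the $H^1$ functions on $\Omega_0$ and on $I\times(\theta_0,L)$ that vanish at $\theta=\theta_0$, with norms defined as before.
The problems of length $L$ and of length zero are given by
\[
\widetilde a(u,v):=b_0(u,v)+a(u,v)\quad\text{on }\widetilde V,\qquad
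a_0(u,v):=b_0(u,v)+(Su(0),v(0))\quad\text{on }V_0.
\]
The next result contains \cite[Thm.~6.1]{DHM}.
We split the solution as is done there, but use the conjugate splitting for test functions, which makes the form block diagonal.

\begin{theorem}\label{thm:het}
Assume that the problem of length zero is well posed, with stability constant $K_0$.
For $L\ge c_0>0$ and $F\in\widetilde V'$ there is a unique $u\in\widetilde V$ with $\widetilde a(u,\cdot)=F$, and
\[
\|u\|_{1,k}\le(1+CK_0)K\|F\|_*.
\]
Here $K$ is the constant of Theorem~\ref{thm:main}, and $C$ depends only on $k,d,\eta,c_0,\theta_0$.
\end{theorem}

\begin{proof}
\emph{Step 1:} We show that $\|Eg\|_{1,k}^2\le CK\|g\|_{1/2}^2$.
It suffices to consider $g\in\cD$. Let $w:=Eg$.
By \eqref{eq:green}, the function $\theta w\in V$ satisfies
\[
a(\theta w,v)=-2(\dot w,v)_\Omega+(w(L),v(L))=(w,\dot v)_\Omega-(\dot w,v)_\Omega\qquad\forall v\in V.
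\]
This load has norm at most $k^{-1}\|w\|_{1,k}$, so Theorem~\ref{thm:main} gives $k^2\|\theta w\|_\Omega\le K\|w\|_{1,k}$.
We use this for $\theta>2K/k$, and the bound $\|w(\theta)\|\le\|g\|$ for $\theta\le2K/k$, to get
\[
2k^2\|w\|_\Omega^2\le4kK\|g\|^2+\frac{k^4}{2K^2}\|\theta w\|_\Omega^2\le4kK\|g\|^2+\tfrac12\|w\|_{1,k}^2.
\]
Inserting this in \eqref{eq:energy} proves the claim, as $K\ge1$.

\emph{Step 2:}
Let $\cE\colon V_0\to\widetilde V$ continue $u_0$ into $\Omega$ by $E(u_0(0))$.
Step~1 and the trace theorem give $\|\cE\|^2\le CK$, and \eqref{eq:E} gives
\[
\widetilde a(\cE u_0,v)=a_0(u_0,v|_{\Omega_0})\qquad\forall v\in\widetilde V.
\]
Regard $V$ as a subspace of $\widetilde V$ through extension by zero.
Any $u,v\in\widetilde V$ can be written uniquely as $u=\cE u_0+u_1$ and $v=\overline{\cE\bar v_0}+v_1$ with $u_0,v_0\in V_0$ and $u_1,v_1\in V$.
The symmetry in \eqref{eq:sign} yields $\widetilde a(u_1,\overline{\cE\bar v_0})=\widetilde a(\cE\bar v_0,\bar u_1)=0$. Therefore
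\[
\widetilde a(u,v)=a_0(u_0,v_0)+a(u_1,v_1).
\]
The problem thus splits into two uniquely solvable ones, with $\|u_0\|_{1,k}\le K_0\|\cE\|\,\|F\|_*$ and $\|u_1\|_{1,k}\le K\|F\|_*$.
Hence $\|u\|_{1,k}\le(K_0\|\cE\|^2+K)\|F\|_*$.
\end{proof}

\end{document}
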